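\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Db}{\mathbf{D}^{\mathbf b}}
\newcommand{\Dfl}{\mathbf{D}^{\mathbf{fl}}}
\newcommand{\CatC}{\mathbf{C}}
\newcommand{\stmod}{\operatorname{\mathbf{stmod}}}
\newcommand{\thick}{\operatorname{Thick}}
\newcommand{\Supp}{\operatorname{Supp}^{*}}
\newcommand{\spec}{\operatorname{Spec}^{*}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\HHH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
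\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\lotimes}[1]{\otimes^{\mathsf L}_{#1}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\da}[1]{{\downarrow_{#1}}}
\newcommand{\ua}[2]{{\uparrow_{#1}^{#2}}}
\newcommand{\lra}{\longrightarrow}

\title[Pencils and thick subcategories]{Pencils of cohomology operators and \\ thick subcategories for a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the classification of tensor ideal thick subcategories in the bounded derived category, and in the stable category, of a finite group over any field. The same proof classifies the thick subcategories of the bounded derived category of an artinian complete intersection. It is an induction on codimension, and the inductive step is a piece of linear algebra: over an uncountable algebraically closed field, every operator on a nonzero space of countable dimension has nonempty spectrum.
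\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ a field of characteristic $p>0$. Benson, Carlson and Rickard~\cite{BCR} proved that support varieties classify the tensor ideal thick subcategories of the stable category of $kG$. In the form given to it by Carlson and Iyengar~\cite[Theorem~6.6]{CI}, the theorem concerns complexes $M,N$ in the bounded derived category: if $V_G(M)\subseteq V_G(N)$, then $M$ lies in the tensor ideal thick subcategory generated by $N$.

The earlier proofs follow two routes. One passes to infinitely generated modules, and studies them with idempotent functors and rank varieties~\cite{BCR}, with stratification~\cite{BIK}, or with $\pi$-points~\cite{BIKP}. The other, that of \cite{CI}, passes from an elementary abelian group to a Koszul DG algebra, then to an exterior algebra, and then by the BGG correspondence to a polynomial ring. There it applies a DG version of Hopkins' theorem~\cite{Ho}, deduced from a tensor nilpotence theorem. Liu and Pollitz~\cite{LP} have carried the second route further, and Krause's notes~\cite{Kr} give a recent account of the subject.

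The purpose of this paper is to give a proof that needs none of this machinery. Its starting point is the following criterion, Theorem~\ref{thm:pencil}. Over an uncountable algebraically closed field, if $a$ and $b$ are parallel morphisms out of $M$, and the cone of each nontrivial linear combination of $a$ and $b$ is in $\thick(N)$, then so is $M$. Now the group algebra of an elementary abelian $p$-group is a complete intersection $R$. The cone of a linear form in the cohomology operators of $R$ is obtained by restricting to a complete intersection with one relation fewer, and inducing back. The criterion therefore lets us discard the relations one at a time. What remains in the end is a question about cyclic modules over a discrete valuation ring.

The passage from elementary abelian groups to arbitrary ones is not new. As in \cite{CI}, it rests on Serre's theorem on products of Bocksteins and on the subgroup theorem of Avrunin and Scott. Apart from these, finite generation of cohomology, and standard commutative algebra, the proof is self-contained. The only limit taken is a direct limit of $\Hom$ modules, and all complexes in the argument have homology of finite length.

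Several ideas are borrowed. The countability argument is Amitsur's~\cite{Am}. Inducting along a pencil goes back to proofs of Dade's lemma: see the Kronecker quiver lemma \cite[Lemma~4.1]{BCR0}, its variant in \cite{BIKP}, and, for local rings, Bergh and Jorgensen~\cite{BJ}. The use of intermediate complete intersections to study supports is due to Avramov~\cite{Av1}. What is new here, as far as I know, is Theorem~\ref{thm:pencil}, which applies such an induction directly to membership in a thick subcategory, and the proof of the classification that results.

\medskip

Section~\ref{sec:pencil} contains the criterion. Complete intersections are treated in Section~\ref{sec:ci}, and group algebras in Section~\ref{sec:kg}.

\medskip

We write $\Db(A)$ for the bounded derived category of finitely generated modules over a ring $A$, and $\thick_A(N)$ or $\thick(N)$ for the thick subcategory generated by $N$. Complexes are graded cohomologically, and those in $\thick_A(A)$ are called perfect. Two formal facts are used throughout. First, an exact functor $\mathsf F$ carries $\thick(N)$ into $\thick(\mathsf FN)$. Second:
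\begin{equation}\label{eq:zero}
\parbox{.82\textwidth}{If a composite $X=X_0\to X_1\to\dots\to X_n$ is zero, and the cone of each arrow is in a thick subcategory $\CatC$, then $X$ is in $\CatC$.}
\end{equation}
Indeed, the octahedral axiom puts the cone of the composite, $X_n\oplus\Sigma X$, in $\CatC$.

\section{Pencils of morphisms}
\label{sec:pencil}

Let $(R,\fm,k)$ be a commutative noetherian local ring. Let $\Dfl(R)=\thick_R(k)$ be the subcategory of $\Db(R)$ consisting of the complexes whose homology has finite length. For $X,Y$ in $\Dfl(R)$, the $R$-module $\Hom(X,Y)$ has finite length. Fix $M$ and $N$ in $\Dfl(R)$. The main result of this section is the following.

\begin{thm}\label{thm:pencil}
Assume that $k$ is uncountable and algebraically closed, and let $a,b\colon M\to L$ be morphisms in $\Dfl(R)$. If $\thick(N)$ contains the cone of $a$ and the cone of $b-\lambda a$ for every $\lambda\in R$, then it contains $M$.
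\end{thm}

The proof uses a functor that detects whether $M$ is in $\thick(N)$.

\begin{construction}\label{con:h}
Set $M_0=M$. Given $M_n$, choose a finite direct sum $F_n$ of suspensions of $N$ and a morphism $F_n\to M_n$ through which every morphism $\Sigma^iN\to M_n$ with $|i|\le n$ factors. This is possible because the modules $\Hom(\Sigma^iN,M_n)$ are finitely generated. Complete it to an exact triangle $F_n\to M_n\to M_{n+1}\to$, and set
\[
h(X)=\varinjlim_n\Hom(X,M_n)\qquad\text{for $X$ in $\Dfl(R)$.}
\]
The functor $h$ is $R$-linear, contravariant and cohomological. The module $h(X)$ is countably generated. It is annihilated by a power of $\fm$, since $\mathrm{id}_X$ is.
\end{construction}

\begin{lemma}\label{lem:h}
The functor $h$ vanishes on $\thick(N)$. Moreover, $M$ is in $\thick(N)$ if and only if $h(M)=0$.
\end{lemma}

\begin{proof}
For $n\ge|i|$, each morphism $\Sigma^iN\to M_n$ becomes zero in $M_{n+1}$. So $h$ vanishes on all suspensions of $N$, and hence on $\thick(N)$. If $h(M)=0$, then the composite $M\to M_n$ is zero for some $n$, and \eqref{eq:zero} shows that $M$ is in $\thick(N)$.
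\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:pencil}}]
By the lemma, the maps $h(a)$ and $h(b)-\lambda h(a)$ from $h(L)$ to $h(M)$ are bijective. Put $u=h(b)h(a)^{-1}$. Then $u-\lambda$ is an automorphism of $h(M)$ for every $\lambda\in R$, and so induces an automorphism of $W=h(M)/\fm h(M)$.

Make $W$ a $k[t]$-module by letting $t$ act as $u$. As $k$ is algebraically closed, every nonzero polynomial acts bijectively, so $W$ is a vector space over $k(t)$. The dimension of $W$ over $k$ is countable. That of $k(t)$ is not, for the elements $(t-\lambda)^{-1}$ with $\lambda\in k$ are linearly independent. Hence $W=0$. Since a power of $\fm$ annihilates $h(M)$, we get $h(M)=0$, and Lemma~\ref{lem:h} applies.
\end{proof}

The same functor shows that we are free to enlarge the residue field.

\begin{prop}\label{prop:descent}
Let $R\to R'$ be a flat local homomorphism of noetherian local rings such that $\fm R'$ is the maximal ideal of $R'$, and write $X'=R'\otimes_RX$. If $M'$ is in $\thick_{R'}(N')$, then $M$ is in $\thick_R(N)$.
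\end{prop}

\begin{proof}
Flatness gives $\Hom(X',Y')\cong R'\otimes_R\Hom(X,Y)$. Thus the triangles $F_n'\to M_n'\to M_{n+1}'\to$ are a valid choice in Construction~\ref{con:h} for the pair $M',N'$, and the resulting functor takes the value $R'\otimes_Rh(M)$ on $M'$. This is zero by Lemma~\ref{lem:h}. Faithful flatness gives $h(M)=0$, and the lemma applies again.
\end{proof}

\begin{rem}
The sequence $(M_n)$ is the one used to construct Rickard's idempotent functors~\cite{Ri2}, but we never form its homotopy colimit. Cohomological functors replace large objects in a similar way in \cite{BIK2}.
\end{rem}

\section{Complete intersection rings}
\label{sec:ci}

Let $(Q,\fn,k)$ be a regular local ring, let $f_1,\dots,f_c$ be a regular sequence in $\fn$ with $c\ge1$, and set
\[
R=Q/(f_1,\dots,f_c).
\]
By Cohen's structure theorem, every artinian local complete intersection has this form, and for such a ring $\Dfl(R)=\Db(R)$. Rings of positive dimension are allowed because they occur in the induction. We begin by recalling Eisenbud's operators.

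\begin{construction}\label{con:chi}
Resolve $X\in\Dfl(R)$ by a bounded above complex $(F,d)$ of finitely generated free $R$-modules. Lift it to a graded free $Q$-module $\tilde F$ with a map $\tilde d$ of degree one, and write
\[
\tilde d^{\,2}=f_1\tilde t_1+\dots+f_c\tilde t_c .
\]
The maps $R\otimes_Q\tilde t_j$ are chain maps. They define morphisms $\chi_j\colon X\to\Sigma^2X$ that are independent of the choices and commute with all morphisms in $\Dfl(R)$, and in particular with each other; see \cite[\S1]{Ei}. Thus $\Ext^*_R(X,k)$ is a graded module over
\[
S=k[\chi_1,\dots,\chi_c].
\]
It is finitely generated. For modules this is Gulliksen's theorem~\cite{Gu}, see also \cite[\S9.1]{Av2}, and long exact sequences extend it to complexes.
\end{construction}

We write $\spec$ and $\Supp$ for the spectrum and the support formed from homogeneous prime ideals.

\begin{defi}
The support variety of $X\in\Dfl(R)$ is the closed subset
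\[
V_R(X)=\Supp_S\Ext_R^*(X,k)\subseteq\spec S.
\]
\end{defi}

\begin{rem}\label{rem:nilp}
Let $s\colon\mathrm{id}\to\Sigma^{2n}$ be a natural transformation on $\Dfl(R)$ that commutes with $\Sigma$. The objects $Y$ for which $s$ acts nilpotently on $\Ext^*_R(X,Y)$ form a thick subcategory, and $X$ is in $\thick_R(k)$. Hence $s$ is nilpotent on $\Ext^*_R(X,k)$ if and only if it is nilpotent on $\Ext^*_R(X,X)$. The same holds for $\Ext_R^*(k,X)$, which is the module used to define $V_R(X)$ in \cite{CI}, so the two definitions agree.
\end{rem}

For a homogeneous element $s$ of $Q[\chi_1,\dots,\chi_c]$, let $\kos Xs$ denote the cone of $s\colon X\to\Sigma^{|s|}X$. Put $A=\Ext^*_R(X,k)$. Up to shifts, $\Ext_R^*(\kos Xs,k)$ is an extension of the kernel and the cokernel of $s$ on $A$. Both are supported on primes of $V_R(X)$ that contain $s$, and by Nakayama's lemma the cokernel is supported on all of them. Therefore
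\begin{equation}\label{eq:cut}
V_R(\kos Xs)=\{\fp\in V_R(X)\mid s\in\fp\}.
\end{equation}

The main result of this section contains \cite[Theorem~5.6]{CI}.

\begin{thm}\label{thm:ci}
If $M,N$ in $\Dfl(R)$ satisfy $V_R(M)\subseteq V_R(N)$, then $M$ is in $\thick_R(N)$.
\end{thm}

We prepare for the proof with two lemmas. The first is a standard change of rings computation; compare \cite{Av1}. Set $P=Q/(f_1,\dots,f_{c-1})$. Restriction, which we omit from the notation, and $R\lotimes P-$ are exact functors between $\Dfl(R)$ and $\Dfl(P)$. We identify the ring of operators for $P$ with $S/(\chi_c)$.

\begin{lemma}\label{lem:change}
For each $X$ in $\Dfl(R)$ one has
\[
\kos X{\chi_c}\cong\Sigma(R\lotimes PX)
\qquad\text{and}\qquad
V_P(X)=\{\fp\in V_R(X)\mid\chi_c\in\fp\}.
\]
\end{lemma}

\begin{proof}
In the notation of Construction~\ref{con:chi}, put $L=P\otimes_Q\tilde F$, and let $\partial$ and $t$ be the maps on $L$ induced by $\tilde d$ and $\tilde t_c$. Then $\partial^2=f_ct$. Since $f_c$ is a nonzerodivisor on $P$, it follows that $\partial t=t\partial$. Hence
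\[
T^n=L^n\oplus L^{n+1},\qquad D(x,y)=(\partial x+f_cy,\,-tx-\partial y)
\]
defines a complex of free $P$-modules. Sending $(x,y)$ to the class of $x$ gives a surjective chain map $T\to F$. Its kernel is acyclic: if $(f_cw,y)$ is a cycle, then $y=-\partial w$, so $(f_cw,y)=D(0,w)$. Thus $T$ is a free resolution of $X$ over $P$. Reducing the formula for $D$ modulo $f_c$ shows that $\Sigma(R\otimes_PT)$ is the mapping cone of $R\otimes_P t\colon F\to\Sigma^2F$. This is the first assertion.

A lifting of $T$ to $Q$ is also a lifting of $R\otimes_PT$, and the square of its differential can be written using $f_1,\dots,f_{c-1}$ alone. So the isomorphism
\[
\Ext^*_P(X,k)\cong\Ext^*_R(R\lotimes PX,k)
\]
is $S$-linear, with $\chi_c$ acting as zero on the left. The second assertion now follows from the first and \eqref{eq:cut}.
\end{proof}

The second lemma starts the induction. Much more is known about hypersurfaces, see Takahashi~\cite{Ta}, but this case has an elementary proof.

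\begin{lemma}\label{lem:hyper}
Assume $c=1$, and let $M,N$ be in $\Dfl(R)$ with $N\ne0$. If $M$ is perfect, or if $N$ is not perfect, then $M$ is in $\thick_R(N)$.
\end{lemma}

\begin{proof}
We use induction on $\dim R$. Suppose $\dim R>0$. Prime avoidance gives an element $z\in\fn\setminus\fn^2$ that is a nonzerodivisor on $R$, and then $\bar R=R/zR$ is a hypersurface in the regular ring $Q/zQ$. Put $\bar X=\bar R\lotimes RX$ for $X$ in $\Dfl(R)$. As $\Ext^*_{\bar R}(\bar X,k)\cong\Ext^*_R(X,k)$, the complex $\bar X$ is zero, or perfect, exactly when $X$ is. So $\bar M$ is in $\thick_{\bar R}(\bar N)$ by induction. Over $R$, the complex $\bar X$ is the cone of the nilpotent endomorphism $z$ of $X$, so $\thick_R(\bar X)=\thick_R(X)$ by \eqref{eq:zero}. Hence $M$ is in $\thick_R(N)$.

Now let $\dim R=0$. Then $Q$ is a discrete valuation ring, say with uniformizer $z$. Put $C_i=Q/(z^i)$, so that $R=C_m$ for some $m\ge1$. For $i\ge1$ there are exact sequences
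\begin{equation}\label{eq:ar}
0\lra C_i\lra C_{i-1}\oplus C_{i+1}\lra C_i\lra0,
\end{equation}
with maps $x\mapsto(x,zx)$ and $(v,w)\mapsto zv-w$. Over $Q$, the complex $N$ is a direct sum of suspensions of its homology modules. So $\thick_Q(N)$ contains some $C_i$ with $i\ge1$. By \eqref{eq:ar} it contains them all, and in particular it contains $R$. Applying $R\lotimes Q-$ and Lemma~\ref{lem:change} gives
\[
R\oplus\Sigma R\cong R\lotimes QR\ \in\ \thick_R(R\lotimes QN)\subseteq\thick_R(N).
\]
Thus $\thick_R(N)$ contains every perfect complex.

Suppose that $N$ is not perfect. Truncating a free resolution of $N$ then shows that $\thick_R(N)$ contains a module that is not free, and hence some $C_i$ with $0<i<m$. For such $i$, the sequence \eqref{eq:ar} consists of $R$-modules. Descending on $i$, we find that $\thick_R(N)$ contains $C_1=k$, and so all of $\Dfl(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:ci}}]
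Let $k'$ be an uncountable algebraically closed extension of $k$. There is a flat local homomorphism from $Q$ to a noetherian local ring $Q'$ with $Q'/\fn Q'=k'$; see \cite[Chapter~0, 10.3.1]{EGA}. For $Q=k[[z_1,\dots,z_r]]$, which is the case needed for groups, take $Q'=k'[[z_1,\dots,z_r]]$. The ring $Q'$ is regular, the sequence $f_1,\dots,f_c$ remains regular in it, and Construction~\ref{con:chi} commutes with base change to $R'=Q'\otimes_QR$. Thus $V_{R'}(R'\otimes_RX)$ is the preimage of $V_R(X)$ in $\spec(k'\otimes_kS)$. By Proposition~\ref{prop:descent}, we may therefore assume that $k$ is uncountable and algebraically closed.

We argue by induction on $c$. When $c=1$, the set $V_R(X)$ is empty if and only if $X=0$. It is all of $\spec k[\chi_1]$ if and only if $\Ext_R^*(X,k)$ is infinite dimensional, that is, $X$ is not perfect. So this case is Lemma~\ref{lem:hyper}.

Let $c\ge2$. Lemma~\ref{lem:change} gives $V_P(M)\subseteq V_P(N)$, so $M$ is in $\thick_P(N)$ by induction. Applying $R\lotimes P-$ and the same lemma, we obtain
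\[
\kos M{\chi_c}\ \in\ \thick_R(\kos N{\chi_c})\subseteq\thick_R(N).
\]
This argument applies equally to any other regular sequence generating the ideal $(f_1,\dots,f_c)$. Interchanging $f_1$ and $f_c$ shows that $\kos M{\chi_1}$ is in $\thick_R(N)$. For $\lambda\in Q$, the identity
\[
f_1\tilde t_1+f_c\tilde t_c=(f_1+\lambda f_c)\,\tilde t_1+f_c\,(\tilde t_c-\lambda\tilde t_1)
\]
shows that replacing $f_1$ by $f_1+\lambda f_c$ replaces $\chi_c$ by $\chi_c-\lambda\chi_1$ and leaves the other operators alone. This is a linear change of variables in $S$, so the hypothesis on supports is preserved. Hence $\kos M{(\chi_c-\lambda\chi_1)}$ is in $\thick_R(N)$ as well. Theorem~\ref{thm:pencil}, with $a=\chi_1$ and $b=\chi_c$, now shows that $M$ is in $\thick_R(N)$.
\end{proof}

A set of homogeneous primes is \emph{specialization closed} if it is a union of closed subsets.

\begin{cor}\label{cor:ci}
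The assignment $V\mapsto\{X\mid V_R(X)\subseteq V\}$ is a bijection from the specialization closed subsets of $V_R(k)$ to the thick subcategories of $\Dfl(R)$.
\end{cor}

\begin{proof}
Long exact sequences show that these subcategories are thick. By \eqref{eq:cut}, every closed subset of $V_R(k)$ is the variety of an iterated cone on $k$, so the assignment is injective. Given a thick subcategory $\CatC$, let $V$ be the union of the varieties of its objects, and suppose $V_R(M)\subseteq V$. Each of the finitely many minimal primes of $V_R(M)$ lies in $V_R(N_i)$ for some $N_i$ in $\CatC$. Then $V_R(M)\subseteq V_R(\bigoplus_iN_i)$, so $M$ is in $\CatC$ by Theorem~\ref{thm:ci}.
\end{proof}

Stevenson~\cite{St} has classified thick subcategories over complete intersections without the restriction to homology of finite length; see also \cite{LP}.

\section{Group algebras}
\label{sec:kg}

Let $G$ be a finite group and $k$ any field of characteristic $p>0$. The category $\Db(kG)$ carries the tensor product over $k$, with diagonal action, and $\thick^\otimes_G(N)$ denotes the tensor ideal thick subcategory generated by $N$. Restriction and induction are written $\da E$ and $\ua EG$. Among the elementary abelian $p$-subgroups of $G$ we count the trivial one.

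Let $\HHH^\bullet(G)$ be the even part of $\HHH^*(G,k)$ if $p$ is odd, and the whole ring if $p=2$. It acts on $\Db(kG)$ through the tensor product. By the theorem of Evens and Venkov, it is a finitely generated $k$-algebra, over which $\Ext^*_{kG}(X,Y)$ is a finitely generated module for all $X,Y$ in $\Db(kG)$. We refer to \cite{CTVZ} for this and for the other basic facts on group cohomology.

\begin{defi}
The support variety of $X\in\Db(kG)$ is the closed subset
\[
V_G(X)=\Supp_{\HHH^\bullet(G)}\Ext^*_{kG}(X,X)\subseteq\spec\HHH^\bullet(G).
\]
\end{defi}

\begin{rem}\label{rem:subgroup}
The subgroup theorem of Avrunin and Scott~\cite{AS}, see also \cite[Theorem~9.6.2]{CTVZ}, states that for an elementary abelian $p$-subgroup $E$ of $G$ one has
\[
V_E(X\da E)=(\res^*_{G,E})^{-1}V_G(X).
\]
It is usually stated for finitely generated modules over an algebraically closed field. The condition on the field is harmless, since varieties commute with field extension.

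To pass to a complex $X\ne0$, truncate a projective resolution to get an exact triangle $F\to X\to\Sigma^nW\to$ with $F$ perfect and $W$ a module. Over both $G$ and $E$, the self-extensions of $X$ and of $W$ agree in high degrees. So their varieties agree away from the origin, that is, the ideal of elements of positive degree. The origin lies in both $V_G(X)$ and $V_E(X\da E)$. It is the only point that $\res^*_{G,E}$ sends to the origin, because $\HHH^\bullet(E)$ is finite over $\HHH^\bullet(G)$. The formula for $X$ follows.
\end{rem}

The next lemma is due to Carlson~\cite{Ca}. We include its deduction from Serre's theorem~\cite{Se}, which says the following: if $G$ is a $p$-group that is not elementary abelian, then there are nonzero classes $x_1,\dots,x_n$ in $\HHH^1(G,\mathbb F_p)$ whose Bocksteins satisfy $\beta(x_1)\cdots\beta(x_n)=0$.

\begin{lemma}\label{lem:gen}
The module $k$ is in the thick subcategory of $\Db(kG)$ generated by the modules $k\ua EG$, where $E$ runs over the elementary abelian $p$-subgroups of $G$.
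\end{lemma}

\begin{proof}
We may assume that $G$ is not an elementary abelian $p$-group. By induction on $|G|$ and transitivity of induction, it suffices to show that $k$ is in the thick subcategory generated by the modules $k\ua HG$ with $H\ne G$. If $G$ is not a $p$-group, then $k$ is a summand of $k\ua HG$ for a Sylow $p$-subgroup $H$.

Otherwise, take the classes $x_i$ from Serre's theorem. Let $H_i$ be the kernel of $x_i$, and let $g_i$ generate $G/H_i$. A nonzero multiple of $\beta(x_i)$ is represented by the extension
\[
0\lra k\lra k[G/H_i]\xrightarrow{\ g_i-1\ }k[G/H_i]\lra k\lra0.
\]
So the cone of $\beta(x_i)\colon k\to\Sigma^2k$ is in $\thick(k\ua{H_i}G)$. Now apply \eqref{eq:zero}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:kg}
Let $G$ be a finite group and $k$ a field of characteristic $p>0$. If $M,N$ in $\Db(kG)$ satisfy $V_G(M)\subseteq V_G(N)$, then $M$ is in $\thick_G^\otimes(N)$.
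\end{thm}

\begin{proof}
Let $E$ be an elementary abelian $p$-subgroup of $G$, of rank $r$. Its group algebra is the complete intersection
\[
R=k[[z_1,\dots,z_r]]/(z_1^p,\dots,z_r^p),
\]
to be read as $k[[z]]/(z)$ when $r=0$. Evaluating the operators on $k$ gives a homomorphism $\varphi\colon S\to\HHH^\bullet(E)$. For $X$ in $\Db(kE)$ and a homogeneous element $s\in S$, both $s$ and $\varphi(s)$ act on $\Ext^*_R(X,k)$ by composition with $\varphi(s)$. By Remark~\ref{rem:nilp}, therefore, $s$ is nilpotent on $\Ext^*_R(X,k)$ if and only if $\varphi(s)$ is nilpotent on $\Ext^*_R(X,X)$. In other words, the radical ideal defining $V_R(X)$ is the preimage under $\varphi$ of the one defining $V_E(X)$.

Remark~\ref{rem:subgroup} gives $V_E(M\da E)\subseteq V_E(N\da E)$, and so $V_R(M\da E)\subseteq V_R(N\da E)$. By Theorem~\ref{thm:ci}, the complex $M\da E$ is in $\thick_{kE}(N\da E)$. Inducing to $G$ and using the isomorphism $(X\da E)\ua EG\cong X\otimes k\ua EG$, we get
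\[
M\otimes k\ua EG\ \in\ \thick(N\otimes k\ua EG)\subseteq\thick_G^\otimes(N).
\]
This holds for every $E$. Applying $M\otimes-$ to Lemma~\ref{lem:gen} shows that $M$ is in $\thick_G^\otimes(N)$.
\end{proof}

\begin{cor}
The assignment $V\mapsto\{X\mid V_G(X)\subseteq V\}$ is a bijection from the specialization closed subsets of $\spec\HHH^\bullet(G)$ to the tensor ideal thick subcategories of $\Db(kG)$. It induces a bijection from the specialization closed subsets of $\Proj\HHH^\bullet(G)$ to the tensor ideal thick subcategories of $\stmod(kG)$.
\end{cor}

\begin{proof}
The annihilator of $\Ext^*_{kG}(X,X)$ annihilates every $\Ext^*_{kG}(X,Y)$, so $V_G(X)$ is the union over all $Y$ of the supports of these modules. It follows that the subcategories in question are thick. They are tensor ideal because
\[
\Ext^*_{kG}(X\otimes Z,Y)\cong\Ext^*_{kG}(X,Z^*\otimes Y).
\]
The proof of \eqref{eq:cut}, applied for each $Y$, gives the same formula for $V_G$. The first bijection now follows as in Corollary~\ref{cor:ci}, with Theorem~\ref{thm:kg} in place of Theorem~\ref{thm:ci}.

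By \cite{Ri1}, the category $\stmod(kG)$ is the quotient of $\Db(kG)$ by the tensor ideal $\thick(kG)$. Its tensor ideal thick subcategories thus correspond to those of $\Db(kG)$ that contain $kG$. Since $V_G(kG)$ is the origin, these correspond to the specialization closed subsets containing the origin. Deleting the origin gives the second bijection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} S.~A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem{Av1} L.~L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem{Av2} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{AS} G.~S. Avrunin and L.~L. Scott, \emph{Quillen stratification for modules}, Invent. Math. \textbf{66} (1982), 277--286.

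\bibitem{BCR0} D.~J. Benson, J.~F. Carlson and J. Rickard, \emph{Complexity and varieties for infinitely generated modules, II}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 597--615.

\bibitem{BCR} D.~J. Benson, J.~F. Carlson and J. Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. \textbf{153} (1997), 59--80.

\bibitem{BIK} D.~J. Benson, S.~B. Iyengar and H. Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. \textbf{174} (2011), 1643--1684.

\bibitem{BIK2} D.~J. Benson, S.~B. Iyengar and H. Krause, \emph{A local-global principle for small triangulated categories}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 451--476.

\bibitem{BIKP} D.~J. Benson, S.~B. Iyengar, H. Krause and J. Pevtsova, \emph{Stratification and $\pi$-cosupport: finite groups}, arXiv:1505.06628.

\bibitem{BJ} P.~A. Bergh and D.~A. Jorgensen, \emph{A generalized Dade's Lemma for local rings}, arXiv:1601.01238.

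\bibitem{Ca} J.~F. Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem{CI} J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2703--2717; arXiv:1201.6536.

\bibitem{CTVZ} J.~F. Carlson, L. Townsley, L. Valeri-Elizondo and M. Zhang, \emph{Cohomology rings of finite groups}, Kluwer, 2003.

\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{11} (1961).

\bibitem{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

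\bibitem{Ho} M.~J. Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. \textbf{117}, 1987, 73--96.

\bibitem{Kr} H. Krause, \emph{Tensor triangular geometry: notes for an Oberwolfach Seminar}, arXiv:2605.19983.

\bibitem{LP} J. Liu and J. Pollitz, \emph{Classifying thick subcategories over a Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

\bibitem{Ri1} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\bibitem{Ri2} J. Rickard, \emph{Idempotent modules in the stable category}, J. London Math. Soc. \textbf{56} (1997), 149--170.

\bibitem{Se} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem{St} G. Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272.

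\bibitem{Ta} R. Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. \textbf{225} (2010), 2076--2116.

\end{thebibliography}

\end{document}
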